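\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Intermediate dimensions of self-affine sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\epsilon}{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\hdd{\dim_{\rm H}}
\newcommand\da{\underline{\dim}_{\,\theta}}
\newcommand\uda{\overline{\dim}_{\,\theta}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We find the intermediate dimensions $\dim_\theta F$, for all $\theta\in(0,1]$, of every good self-affine sponge $F\subset\R^d$. This class contains the carpets of Lalley--Gatzouras and Bara\'nski and the Bedford--McMullen sponges. The dimensions exist, are given by a variational formula, and are continuous at $\theta=0$. For Lalley--Gatzouras carpets the formula is a finite-dimensional maximum, and for Bedford--McMullen sponges we obtain the exact coefficient of $(\log\theta)^{-2}$ as $\theta\to0$.

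We then allow arbitrary overlaps. Continuity at $0$ holds for every diagonal self-affine set in the plane, but we construct diagonal self-affine sets for which it fails: in $\R^4$ for the upper intermediate dimensions, and in $\R^8$ for the lower ones.\\

\noindent\emph{Mathematics Subject Classification 2020}: primary: 28A80; secondary: 37C45.

\noindent\emph{Key words and phrases}: intermediate dimensions, Hausdorff dimension, self-affine carpet, self-affine sponge.
\end{abstract}

\section{Self-affine sponges: definitions and background}

Write $|U|$ for the diameter of $U\subseteq\R^d$. Given a bounded set $F$ and $0<\theta\leq1$, let
\[
C^s_{\theta,\delta}(F)=\inf\Big\{\sum_i|U_i|^s : F\subseteq\bigcup_iU_i,\ \ \delta^{1/\theta}\leq|U_i|\leq\delta\Big\}.
\]
The \emph{lower} and \emph{upper intermediate dimensions} of Falconer, Fraser and Kempton \cite{FFK} are
\[
\da F=\inf\{s:\liminf_{\delta\to0}C^s_{\theta,\delta}(F)=0\},\qquad
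\uda F=\inf\{s:\lim_{\delta\to0}C^s_{\theta,\delta}(F)=0\}.
\]
A common value is denoted by $\dim_\theta F$. At $\theta=1$ these are the box dimensions. They are at least $\hdd F$, and are \emph{continuous at $0$} if they tend to $\hdd F$ as $\theta\to0$.

A \emph{diagonal self-affine set} is the attractor $F$ of finitely many maps
\[
S_i(x)=\big(S_{i,1}(x_1),\ldots,S_{i,d}(x_d)\big)\qquad(i\in I),
\]
where each $S_{i,j}$ is an affine map of $\R$ with contraction ratio $e^{-\chi_{i,j}}\in(0,1)$. Let $\chi_-$ and $\chi_+$ be the least and greatest of the $\chi_{i,j}$, let $\pi:I^\N\to F$ be the coding map, and let $\mathcal P$ be the set of probability vectors on $I$. For $J\subseteq\{1,\ldots,d\}$ write $i\sim_Ji'$ if $S_{i,j}=S_{i',j}$ for all $j\in J$. For $v\in[0,\infty)^I$ with total mass $|v|$, put
\[
\chi_j(v)=\sum_iv_i\chi_{i,j},\qquad H_J(v)=-\sum_cv(c)\log\frac{v(c)}{|v|},
\]
where $c$ runs over the classes of $\sim_J$. The function $H_J$ is concave and homogeneous of degree one, and $H_\emptyset=0$. The following separation condition is due to Das and Simmons \cite{DS}.

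\begin{defi}\label{good}
We call $F$ a \emph{good sponge} if each $S_i$ maps $[0,1]^d$ into itself and the following holds for every set $J=\{j:\chi_j(p)<x\}$ with $p\in\mathcal P$ and $x>0$. If $i\not\sim_Ji'$, then $S_i((0,1)^d)$ and $S_{i'}((0,1)^d)$ have disjoint projections onto the coordinates in $J$.
\end{defi}

The carpets of Bedford--McMullen \cite{Be,Mc}, Lalley--Gatzouras \cite{LG} and Bara\'nski \cite{Bar} are good, as are their analogues in higher dimensions.

For Bedford--McMullen carpets, \cite{FFK} gave bounds on the intermediate dimensions, including $\uda F\leq\hdd F+O(1/\log(1/\theta))$. Banaji and Kolossv\'ary \cite{BK} then found the exact formula, and showed that $\dim_\theta F-\hdd F$ is comparable to $(\log\theta)^{-2}$ unless it vanishes. They left open the cases of Bedford--McMullen sponges, Lalley--Gatzouras carpets and Bara\'nski carpets.

We settle all three cases by giving a formula for every good sponge (Theorem \ref{main}), and we deduce continuity at $0$ (Theorem \ref{cty}). The formula is made more explicit for carpets and for Bedford--McMullen sponges in Section \ref{examples}, where we also find the constant in the $(\log\theta)^{-2}$ law. In Section \ref{overlaps} we ask whether continuity at $0$ needs any separation. In the plane it does not (Theorem \ref{plane}). In higher dimensions there are self-affine sets whose intermediate dimensions jump at $0$ (Theorem \ref{counter}).

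Several earlier ideas are used. The functional $E_p$ below, and the use of periodic paths, come from the work of Das and Simmons \cite{DS} on Hausdorff dimension. Counting words by their digit frequencies was applied to sponges by Kolossv\'ary \cite{Ko} and by Barral and Brunet \cite{BB}, and to intermediate dimensions in \cite{BK}. The closest precedent for Theorem \ref{counter} is Banaji's self-affine set in $\R^3$ with no box dimension \cite{Ban}. That example also exploits translations which are very well approximated by rationals in an overlapping coordinate.

\section{Intermediate dimensions of good sponges}\label{sponges}

In this section $F$ is a good sponge, and $C$ and all implied constants depend only on the maps $S_i$. We measure scales logarithmically, so that scale $r$ means length $e^{-r}$.

A \emph{path} is a measurable function $p:(0,\infty)\to\mathcal P$. It prescribes the digit frequencies near each position $t$ of a word. Put
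\[
X_j(t)=\int_0^t\chi_j(p(u))\,du,\qquad T_j=X_j^{-1},\qquad J(t,r)=\{j:t<T_j(r)\},
\]
and
\[
E_p(r)=\int_0^\infty H_{J(t,r)}(p(t))\,dt .
\]
Note that $r/\chi_+\leq T_j(r)\leq r/\chi_-$, that $E_p$ is Lipschitz, and that
\begin{equation}\label{scaling}
E_{p(\cdot/\lambda)}(\lambda r)=\lambda E_p(r)\qquad(\lambda>0).
\end{equation}

\subsection{Approximate cubes}

Given $\omega\in I^\N$ and $r>0$, let $k_j$ be the least $k$ with $\chi_{\omega_1,j}+\cdots+\chi_{\omega_k,j}\geq r$, and let $J_l=\{j:k_j\geq l\}$. Define
\begin{align*}
[\omega]_r&=\{\omega'\in I^\N:\omega'_l\sim_{J_l}\omega_l\text{ for all }l\},\\
Q_r(\omega)&=\prod_{j=1}^dS_{\omega_1,j}\circ\cdots\circ S_{\omega_{k_j},j}([0,1]).
\end{align*}
All members of $[\omega]_r$ have the same $k_j$ and the same $Q_r$. So the sets $[\omega]_r$ partition $I^\N$, and $\pi([\omega]_r)\subseteq Q_r(\omega)$. The sides of $Q_r(\omega)$ lie between $e^{-r-\chi_+}$ and $e^{-r}$.

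Different sets $[\omega]_r$ give boxes with disjoint interiors. To see this, let $l$ be least with $\omega'_l\not\sim_{J_l}\omega_l$. In each coordinate $j\in J_l$ the first $l-1$ maps of the two words agree, so $k_j\geq l$ for both words. Moreover $J_l$ has the form required in Definition \ref{good}: if $l=1$ it contains all coordinates, and otherwise it equals $\{j:\chi_j(p)<r/(l-1)\}$, where $p$ is the frequency vector of $\omega_1\ldots\omega_{l-1}$. Hence the interiors have disjoint projections onto $J_l$. In particular, a set of diameter $e^{-r}$ meets at most $C$ of these boxes.

The next two lemmas show that $E_p$ controls both measures and covers.

\begin{lem}\label{measure}
For every path $p$ there is a Borel measure $\mu$ on $F$ with $\mu(F)\geq\frac12$ such that
\[
\mu(U)\leq\exp\big(-E_p(r)+Cr^{2/3}\big)
\]
for all Borel sets $U$ with $|U|=e^{-r}$ and $r\geq1$. In particular, $\hdd F\geq\liminf_{r\to\infty}E_p(r)/r$.
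\end{lem}

\begin{proof}
Let $p_l=\int_{l-1}^lp$ and $\nu=\prod_lp_l$. Let $\xi_l^J(\omega)=-\log p_l(c)$, where $c$ is the $\sim_J$-class of $\omega_l$. Under $\nu$, each of the finitely many sequences $(\xi_l^J)_l$ and $(\chi_{\omega_l,j})_l$ is independent, with variances at most $C$. Apply Kolmogorov's inequality to the first $2^m$ terms and sum over $m$. This gives a set $\Omega$ with $\nu(\Omega)\geq\frac12$ on which, for all $k$, the $k$th partial sum of each sequence is within $Ck^{2/3}$ of its mean.

Let $\omega\in\Omega$ and $r\geq1$. Then $k_j=T_j(r)+O(r^{2/3})$, so $J_{\lceil t\rceil}=J(t,r)$ outside a set of $t$ of length $O(r^{2/3})$. The sequence $J_l$ takes at most $d$ non-empty values, each on an interval of integers. Also $\xi_l^J$ has mean $H_J(p_l)\geq\int_{l-1}^lH_J(p(t))\,dt$. Therefore
\[
-\log\nu([\omega]_r)=\sum_l\xi_l^{J_l}(\omega)=\sum_lH_{J_l}(p_l)+O(r^{2/3})\geq E_p(r)-O(r^{2/3}).
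\]
Take $\mu$ to be the image of $\nu|_\Omega$ under $\pi$. The last assertion follows from the mass distribution principle.
\end{proof}

\begin{lem}\label{count}
For $n\geq2$ we may divide $I^\N$ into at most $\exp(C\sqrt n\log n)$ parts, and assign a path $p$ to each, so that for all $0<r\leq n$ the part meets at most $\exp(E_p(r)+C\sqrt n)$ of the sets $[\omega]_r$.
\end{lem}

\begin{proof}
Cover the first $\lceil n/\chi_-\rceil$ positions by $O(\sqrt n)$ consecutive blocks of length $m=\lceil\sqrt n\rceil$. Put two words in the same part if they have the same frequency vector in every block. The number of parts is $(m+1)^{O(\sqrt n)}$.

For a given part, let $p$ equal the frequency vector of the $b$th block on $((b-1)m,bm]$, and extend $p$ arbitrarily. For every word in the part, $X_j(bm)=\sum_{l\leq bm}\chi_{\omega_l,j}$, so $k_j$ and $T_j(r)$ lie in the same block. On a block containing none of the $T_j(r)$, the sets $J_l$ and $J(t,r)$ all equal one set $J$, independent of the word. There are at most $e^{mH_J(p)}$ possible strings of $\sim_J$-classes in such a block, by the usual bound for a multinomial coefficient. In each of the remaining blocks, of which there are at most $d$, there are at most $|I|^m$ strings of letters. These strings together determine $[\omega]_r$.
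\end{proof}

\subsection{A formula for $\dim_\theta$}

Words with different frequencies may be covered at different scales. The worst frequencies, covered at their best scale, determine the dimension.

\begin{theo}\label{main}
Let $F\subset\R^d$ be a good sponge and let $0<\theta\leq1$. Then $\dim_\theta F$ exists, and
\begin{equation}\label{formula}
\dim_\theta F=\sup_p\ \min_{\theta\leq r\leq1}\frac{E_p(r)}{r},
\end{equation}
where the supremum is over all paths.
\end{theo}

\begin{proof}
Let $D$ be the right-hand side and write $\delta=e^{-\theta n}$, so that the admissible scales are $r\in[\theta n,n]$.

If $0<s<D$, then by \eqref{scaling} there is, for each $n$, a path with $E_p(r)\geq s'r$ on $[\theta n,n]$, where $s'>s$ is fixed. For large $n$, Lemma \ref{measure} gives $\mu(U)\leq|U|^s$ for every admissible $U$. Thus $C^s_{\theta,\delta}(F)\geq\frac12$, and $\da F\geq D$.

Now let $s>D$. For each part in Lemma \ref{count}, \eqref{scaling} gives $r\in[\theta n,n]$ with $E_p(r)\leq Dr$. The image of this part under $\pi$ is covered by $\exp(Dr+O(\sqrt n))$ sets of diameter $e^{-r}$. Summing over the parts,
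\[
C^s_{\theta,\delta}(F)\leq\exp\big(-(s-D)\theta n+O(\sqrt n\log n)\big)\to0 .
\]
Hence $\uda F\leq D$.
\end{proof}

\subsection{Continuity}

A path that is large over a long range of scales must nearly repeat itself, and can then be made periodic. We call a path $q$ \emph{periodic} if there is $\Lambda>1$ with $q(\Lambda t)=q(t)$ for all $t$.

\begin{theo}\label{cty}
Let $F$ be a good sponge. For all sufficiently small $\theta>0$,
\[
\hdd F\leq\dim_\theta F\leq\hdd F+\frac{C}{\log\log(1/\theta)} .
\]
Moreover
\begin{equation}\label{periodic}
\hdd F=\sup_q\ \inf_{r>0}\frac{E_q(r)}r,
\end{equation}
where the supremum is over continuous periodic paths.
\end{theo}

\begin{proof}
Let $G_p(t)$ be the vector whose entries are the $X_j(t)$ and the integrals $\int_0^tH_J(p(u))\,du$, and use the maximum norm. For any two paths,
\begin{equation}\label{stable}
|E_p(r)-E_q(r)|\leq C\max_{r/\chi_+\leq t\leq r/\chi_-}\|G_p(t)-G_q(t)\|.
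\end{equation}
Indeed, if the maximum is $\eta$, then the values of $T_j(r)$ for $p$ and $q$ differ by at most $\eta/\chi_-$. Also $E_p(r)$ is a sum of boundedly many increments of entries of the Lipschitz function $G_p$, between points of $\{0,T_1(r),\ldots,T_d(r)\}$.

Let $S$ be the right-hand side of \eqref{periodic}. By Lemma \ref{measure}, $S\leq\hdd F$. Smoothing in the variable $\log t$ and using \eqref{stable} shows that $S$ is unchanged if we allow measurable periodic paths.

Let $0<\epsilon<1$ and $B=\max\{2,\chi_+/\chi_-\}$. The functions
\[
u\mapsto B^{-k}G_p(B^ku)\qquad(1\leq u\leq B)
\]
are bounded and Lipschitz, uniformly in $k$ and $p$. So there is an integer $K\leq e^{C/\epsilon}$ such that, among any $K+1$ of them, two are uniformly within $\epsilon$.

Suppose that $\theta\leq B^{-K}$ and $s<\dim_\theta F$. By \eqref{scaling} and \eqref{formula}, some path satisfies $E_p(r)\geq sr$ on $[\chi_+,\chi_+B^K]$. Choose $0\leq k<k'\leq K$ giving two such close functions, replace $p$ by $p(B^k\,\cdot)$, and put $\Lambda=B^{k'-k}\geq B$. Then
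\[
E_p(r)\geq sr\ \text{ on }[\chi_+,\chi_+\Lambda],\qquad\|G_p(\Lambda u)-\Lambda G_p(u)\|\leq\epsilon\Lambda\ \text{ on }[1,B].
\]
Let $q$ agree with $p$ on $[1,\Lambda)$ and satisfy $q(\Lambda t)=q(t)$, so that $G_q(\Lambda t)=\Lambda G_q(t)$. On $[1,\Lambda]$ the difference $G_q-G_p$ is a constant vector $e$. Evaluating at the two endpoints gives $(\Lambda-1)e=G_p(\Lambda)-\Lambda G_p(1)$, so $\|e\|\leq2\epsilon$. For $u\in[1,B]$ it follows that
\[
\|G_q(\Lambda u)-G_p(\Lambda u)\|\leq\Lambda\|e\|+\epsilon\Lambda\leq3\epsilon\Lambda .
\]
Thus $\|G_q(t)-G_p(t)\|\leq3\epsilon t$ on $[1,\Lambda B]$. By \eqref{stable}, $E_q(r)\geq(s-C\epsilon)r$ on $[\chi_+,\chi_+\Lambda]$, and hence for all $r>0$ by periodicity. We conclude that
\[
\dim_\theta F-C\epsilon\leq S\leq\hdd F\leq\dim_\theta F\qquad\text{whenever }\theta\leq B^{-K},
\]
which gives both assertions.
\end{proof}

Formula \eqref{periodic} was stated by Das and Simmons \cite{DS}. Barral and Brunet \cite[Section 1.2]{BB} report a gap in that proof, record the formula as open, and prove a version with non-periodic measures. The argument above does not rely on either paper, and so establishes \eqref{periodic}.

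\section{Examples}\label{examples}

\subsection{Lalley--Gatzouras and Bara\'nski carpets}

In the plane only step functions are needed in \eqref{formula}. Write $H=H_{\{1,2\}}$ and $H_1=H_{\{1\}}$. Consider even integers $m\geq4$ and vectors $v_1,\ldots,v_m\in[0,\infty)^I$ whose partial sums $V_k=v_1+\cdots+v_k$ satisfy
\begin{equation}\label{chain}
\chi_1(V_3)=\theta,\qquad\chi_1(V_m)=1,\qquad\chi_1(V_k)=\chi_2(V_{k-2})\quad(3\leq k\leq m).
\end{equation}
Let $A_1(\theta)$ be the supremum, over all such choices, of
\begin{equation}\label{value}
\min_{3\leq k\leq m}\frac{H(v_1)+\cdots+H(v_{k-2})+H_1(v_{k-1})+H_1(v_k)}{\chi_1(V_k)},
\end{equation}
with $\sup\emptyset=0$. Define $A_2(\theta)$ by exchanging the two coordinates.

\begin{prop}\label{carpets}
For a good sponge $F\subset\R^2$ and $0<\theta\leq1$,
\[
\dim_\theta F=\max\{\hdd F,\,A_1(\theta),\,A_2(\theta)\}.
\]
If $\gamma:=\min_i\chi_{i,2}/\chi_{i,1}>1$, as for Lalley--Gatzouras carpets, then $\dim_\theta F=A_1(\theta)$. In this case only $m\leq4+2\log(1/\theta)/\log\gamma$ occur, and the supremum is attained.
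\end{prop}

\begin{proof}
Given vectors satisfying \eqref{chain}, let $p$ take the values $v_k/|v_k|$ on consecutive intervals of lengths $|v_k|$. At $r=\chi_1(V_k)$, with $k\geq3$, we have $T_1(r)=|V_k|$ and $T_2(r)=|V_{k-2}|$. So $E_p(r)$ is the numerator in \eqref{value}. Between consecutive such values of $r$, each $T_j(r)$ stays within one step, so $E_p$ is affine. Hence $A_1(\theta)\leq\dim_\theta F$, and likewise for $A_2$.

Conversely, let $E_p(r)\geq sr$ on $[\theta,1]$. Suppose first that $T_1(r)=T_2(r)=t$ for some $r\in[\theta,1]$, and let $\bar p$ be the average of $p$ over $(0,t)$. By concavity $E_{\bar p}(r)\geq E_p(r)\geq sr$. Since $E_{\bar p}$ is linear, Lemma \ref{measure} gives $s\leq\hdd F$.

Otherwise we may assume that $T_2<T_1$ on $[\theta,1]$. The increasing homeomorphism $f=X_1\circ T_2$ then satisfies $f(r)<r$ there. Let $x_1=f(\theta)$, let $x_2$ be the first of $f(1),f^2(1),\ldots$ to fall below $\theta$, and let $x_{k+2}=f^{-1}(x_k)$. Then
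\[
x_1\leq x_2<x_3=\theta\leq x_4<\cdots\leq x_m=1
\]
for some even $m\geq4$. Let $v_k$ be the integral of $p$ from $T_1(x_{k-1})$ to $T_1(x_k)$, with $x_0=0$. Since $T_1(x_{k-2})=T_2(x_k)$, the relations \eqref{chain} hold, with $\chi_1(V_k)=x_k$. By concavity the numerator in \eqref{value} is at least $E_p(x_k)\geq sx_k$. Thus $s\leq A_1(\theta)$.

If $\gamma>1$ then $T_2<T_1$ always. Also \eqref{chain} gives $\gamma^{(m-4)/2}\theta\leq\chi_1(V_{m-1})\leq1$, and the supremum is attained by compactness.
\end{proof}

For fixed $m$, deciding whether \eqref{value} can reach a given value is a convex problem, since the constraints are linear and the numerators are concave.

\subsection{Bedford--McMullen sponges}

Fix integers $2\leq n_1\leq\cdots\leq n_d$ and a digit set $I\subseteq\prod_k\{0,\ldots,n_k-1\}$, and let $S_{i,k}(x)=(x+i_k)/n_k$. Put $\lambda_k=\log n_k$ and $h_k=H_{\{1,\ldots,k\}}-H_{\{1,\ldots,k-1\}}$. Each $h_k$ is a conditional entropy, so it is concave, and
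\begin{equation}\label{BME}
E_p(r)=\sum_{k=1}^d\int_0^{r/\lambda_k}h_k(p(t))\,dt .
\end{equation}
For $w\in[0,\infty)^d$ let
\[
\Psi(w)=\max_{p\in\mathcal P}\sum_kw_kh_k(p).
\]
For positive $w$ this is a nested sum of the kind used by Kenyon and Peres \cite{KP}. Set $\Psi_u=0$ for $u\in I$. For a prefix $u$ of length $k-1$ of a digit, set $\Psi_u=w_k\log\sum_{u'}\exp(\Psi_{u'}/w_k)$, summing over the prefixes $u'$ of length $k$ that extend $u$. Maximising one coordinate at a time shows that $\Psi=\Psi_\emptyset$. The maximiser $p_w$ passes from $u$ to $u'$ with probability $\exp((\Psi_{u'}-\Psi_u)/w_k)$. So $\Psi$ and $p_w$ are analytic on $(0,\infty)^d$, and $\partial_k\Psi(w)=h_k(p_w)$.

\begin{prop}
For a Bedford--McMullen sponge $F$ and $0<\theta\leq1$,
\[
\dim_\theta F=\min_\nu\int_0^\infty\Psi\big(\nu([\lambda_1t,\infty)),\ldots,\nu([\lambda_dt,\infty))\big)\,dt,
\]
where $\nu$ ranges over Borel measures on $[\theta,1]$ with $\int r\,d\nu(r)=1$.
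\end{prop}

\begin{proof}
By Theorem \ref{main}, $\dim_\theta F=\sup_p\min_\nu\int E_p\,d\nu$. The integral is concave in $p$, and is affine and continuous on the compact convex set of measures $\nu$. Under these conditions the minimax theorem \cite{Fan} allows us to exchange the supremum and the minimum. By \eqref{BME},
\[
\int E_p\,d\nu=\int_0^\infty\sum_k\nu([\lambda_kt,\infty))\,h_k(p(t))\,dt,
\]
and we may maximise over $p(t)$ separately for each $t$.
\end{proof}

We now find the behaviour near $0$. Let $c_k=\log\lambda_k$, and put
\[
w(z)=\Big(\frac{1+c_kz}{\lambda_k}\Big)_{k=1}^d,\qquad\Phi(z)=\Psi(w(z)),\qquad\sigma^2=\Phi''(0)\geq0 .
\]

\begin{theo}\label{rate}
For every Bedford--McMullen sponge, as $\theta\to0$,
\[
\dim_\theta F=\hdd F+\frac{2\pi^2\sigma^2+o(1)}{(\log\theta)^2}.
\]
\end{theo}

\begin{proof}
Put $L=\log(1/\theta)$. By \eqref{scaling} we may take the minimum in \eqref{formula} over $|\log r|\leq L/2$. We prove the estimate with $\Phi(0)$ in place of $\hdd F$. Theorem \ref{cty} then shows that these two numbers are equal.

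For the lower bound, fix $0<\eta<1$ and let $\kappa=(1-\eta)\pi/L$ and $z(\rho)=-2\kappa\tan(\kappa\rho)$. Then $z'+z^2/2=-2\kappa^2$. For large $L$ and $|\rho|\leq L/2+2\sqrt L$, the functions $z,z',z''$ are $O(L^{-1}),O(L^{-2}),O(L^{-3})$ respectively, with constants depending on $\eta$. On this range let $p(e^\rho)=p_{w(z(\rho))}$, and extend $p$ arbitrarily.

Write $\phi_k(z)=h_k(p_{w(z)})/\lambda_k$. The chain rule and Euler's identity give $\sum_kc_k\phi_k=\Phi'$ and $\sum_k\phi_k=\Phi-z\Phi'$. So, for $|\rho|\leq L/2+\sqrt L$,
\begin{align*}
E_p'(e^\rho)=\sum_k\phi_k(z(\rho-c_k))
&=\Phi(z)-z\Phi'(z)-z'\Phi''(0)+O(L^{-3})\\
&=\Phi(0)-\sigma^2(z^2/2+z')+O(L^{-3})\\
&=\Phi(0)+2\sigma^2\kappa^2+O(L^{-3}).
\end{align*}
Integrating from $re^{-\sqrt L}$ to $r$ gives $E_p(r)/r\geq\Phi(0)+2\sigma^2\kappa^2-O(L^{-3})$ for $|\log r|\leq L/2$. As $\eta$ is arbitrary, the lower bound follows.

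For the upper bound, suppose that $E_p(r)\geq sr$ for $|\log r|\leq L/2$. Let $\bar p(t)$ be the average of $p$ over $(0,t)$. By concavity,
\[
s\leq\sum_kh_k(\bar p(e^{\rho-c_k}))/\lambda_k\qquad(|\rho|\leq L/2).
\]
Let $g(\rho)=\cos^2(\pi\rho/L)$ for $|\rho|\leq L/2$ and $g(\rho)=0$ otherwise. Multiply by $g$, integrate, and substitute $\tau=\rho-c_k$ in the $k$th term. With $\mathbf g(\tau)=(g(\tau+c_k)/\lambda_k)_k$ this gives
\[
s\int g\leq\int\Psi(\mathbf g(\tau))\,d\tau=\Phi(0)\int g+\int R(\mathbf g(\tau))\,d\tau,
\]
where $R(w)=\Psi(w)-w\cdot\nabla\Psi(w(0))$. The function $R$ is continuous and homogeneous of degree one, and $R$ and $\nabla R$ vanish at $w(0)$.

Let $x=L/2-|\tau|$ and let $K$ be a large constant. For $x<-K$ the integrand $R(\mathbf g(\tau))$ vanishes, and for $|x|\leq K$ it is $O(L^{-2})$. For $x>K$, the number $g(\tau)$ is comparable to $x^2/L^2$, and
\[
\mathbf g(\tau)=g(\tau)\big(w(z)+O(x^{-2})\big),\qquad z=g'(\tau)/g(\tau)=O(x^{-1}).
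\]
Hence $R(\mathbf g(\tau))=\sigma^2g'(\tau)^2/(2g(\tau))+O(x^{-1}L^{-2})$. Over $(-L/2,L/2)$ we have $\int g=L/2$ and $\int g'^2/g=2\pi^2/L$. Therefore
\[
s\leq\Phi(0)+2\pi^2\sigma^2L^{-2}+O(L^{-3}\log L).\qedhere
\]
\end{proof}

For a carpet on an $m\times n$ grid whose non-empty columns contain $N_1,\ldots,N_M$ rectangles, $\Psi(w)=w_1\log\sum_iN_i^{w_2/w_1}$. This gives
\[
\sigma^2=\frac{\log m\,(\log\log_mn)^2}{(\log n)^2}\,V,
\]
where $V$ is the variance of $\log N_i$ with respect to weights proportional to $N_i^{\log_nm}$. This identifies the constant in the estimate of \cite{BK}.

In $\R^3$ the coefficient can vanish even when the Hausdorff and box dimensions differ. Take $(n_1,n_2,n_3)=(2,4,16)$ and $I=\{000,010,100,101\}$. Then $\Psi(w)=w_1\log(2^{w_2/w_1}+2^{w_3/w_1})$. Along $w(z)$ we have $w_2-w_3=w_1/4$, so $\Phi$ is affine and $\sigma=0$. However, the Hausdorff dimension is $1.380\ldots$ and the box dimension is $1.396\ldots$.

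\section{Overlapping self-affine sets}\label{overlaps}

\subsection{Continuity in the plane}

Let $F\subset\R^2$ be any diagonal self-affine set. After a change of coordinates we may assume that each $S_i$ maps $[0,1]^2$ into itself. For a finite word $w$, let $S_w$ be the corresponding composition. All grids below have half-open cells.

\begin{lem}\label{subsystem}
Let $0<x\leq y$, and let $\mathcal W$ be a set of words $w$ for which $S_w$ has horizontal ratio $e^{-x}$ and vertical ratio $e^{-y}$. Suppose that $N\geq1$ columns of the $e^{-x}\times e^{-y}$ grid each contain at least $M\geq1$ cells meeting $\bigcup_{w\in\mathcal W}S_w([0,1]^2)$. Then
\[
\frac{\log N}x+\frac{\log M}y\leq\hdd F+\frac4x .
\]
\end{lem}

\begin{proof}
Select $N'=\lceil N/5\rceil$ of the columns, with indices congruent modulo $5$. In each, select $M'=\lceil M/5\rceil$ of the cells in the same way. For each selected cell choose a word whose rectangle meets it. Rectangles from different columns are at least $2e^{-x}$ apart horizontally, and those from the same column are at least $2e^{-y}$ apart vertically. Let $\mu$ be the self-affine measure with equal weights on these $N'M'$ maps.

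For $j\geq0$, a vertical strip of width at most $e^{-jx}$ has measure at most $N'^{-j}$. This follows by induction: for $j\geq1$ the strip meets rectangles from only one column, and its preimage under each map has width at most $e^{-(j-1)x}$.

Let $|U|=e^{-r}$, $k=\lfloor r/y\rfloor$ and $l=\lfloor r/x\rfloor$. Then $U$ meets at most one level-$k$ rectangle of the subsystem, and the corresponding preimage of $U$ has width at most $e^{-(l-k)x}$. So $\mu(U)\leq(N'M')^{-k}N'^{-(l-k)}=N'^{-l}M'^{-k}$. The mass distribution principle gives $\hdd F\geq(\log N')/x+(\log M')/y$, and $2\log5<4$.
\end{proof}

We can now extend the bound of \cite[Proposition 4.1]{FFK}, with the same order in $\theta$, from Bedford--McMullen carpets to all diagonal systems. As in that proof, we use a telescoping sum along a chain of scales.

\begin{theo}\label{plane}
Let $F\subset\R^2$ be a diagonal self-affine set, and let $A$ be the largest of the ratios $\chi_{i,1}/\chi_{i,2}$ and $\chi_{i,2}/\chi_{i,1}$. For every positive integer $L$ and $0<\theta<A^{-L}$,
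\[
\uda F\leq\hdd F+1/L .
\]
In particular, $\da F$ and $\uda F$ are continuous at $0$.
\end{theo}

\begin{proof}
Let $\delta=e^{-n}$ with $n$ large. For $\omega\in I^\N$ put $Y_j(k)=\sum_{l\leq k}\chi_{\omega_l,j}$. Let $k_0$ be least with $\min_jY_j(k_0)\geq n$. Given $k_l$, put
\[
x_l=\min_jY_j(k_l),\qquad y_l=\max_jY_j(k_l),
\]
and let $k_{l+1}$ be least with $\min_jY_j(k_{l+1})\geq y_l$. Then $y_l\leq Ax_l$ and $y_l\leq x_{l+1}\leq y_l+\chi_+$. So $n\leq x_0\leq y_0\leq\cdots\leq x_L\leq n/\theta$ for large $n$.

We attach some pairs $(x,y)$ to $\omega$, in one of two ways.
\begin{enumerate}
\item[(i)] If $|Y_1(k)-Y_2(k)|\leq\chi_+$ for some $k\in[k_0,k_{L-1}]$, take the first such $k$ and attach the single pair $(\min_jY_j(k),\max_jY_j(k))$.
\item[(ii)] Otherwise $Y_1-Y_2$ has constant sign on this range, and we attach the pairs $(x_l,y_l)$ for $0\leq l<L$.
\end{enumerate}
Classify the words by their case and by the letter counts of their prefixes of lengths $k_0,\ldots,k_L$ and, in case (i), $k$. There are $n^{O(1)}$ classes. Let $K$ be the image of one class under $\pi$. By symmetry we may assume that, in each of its pairs, the smaller number belongs to the horizontal coordinate.

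For each pair $(x,y)$ and each point of $K$, count the cells of the $e^{-x}\times e^{-y}$ grid that meet $K$ and lie in the column of that point. Split $K$ into $n^{O(1)}$ pieces so that, on each piece and for each pair, this count lies in a fixed range $[M,2M)$. Let $K'$ be a piece. Let $N(x)$ be the number of grid columns of width $e^{-x}$ meeting $K'$, and put $\alpha(x)=(\log N(x))/x$. For $x\geq n$ we have $0\leq\alpha(x)\leq1+o(1)$, and $\alpha$ changes by $o(1)$ when $x$ changes by at most $\chi_+$.

For each pair, Lemma \ref{subsystem} gives $\alpha(x)+(\log M)/y\leq\hdd F+o(1)$. A column of width $e^{-y}$ meets at most two columns of width $e^{-x}$, so $K'$ is covered by
\[
4MN(y)\leq\exp\big(y\,(\hdd F+\alpha(y)-\alpha(x)+o(1))\big)
\]
squares of side $e^{-y}$. In case (i), $\alpha(y)-\alpha(x)=o(1)$. In case (ii),
\[
\sum_{l<L}\big(\alpha(y_l)-\alpha(x_l)\big)=\alpha(x_L)-\alpha(x_0)+o(1)\leq1+o(1),
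\]
so some pair has $\alpha(y)-\alpha(x)\leq1/L+o(1)$.

Thus each piece is covered by $\exp(y(\hdd F+1/L+o(1)))$ sets of diameter $e^{-y}$, for some $y\in[n,n/\theta]$. The error terms are uniform and there are $n^{O(1)}$ pieces. Hence $C^s_{\theta,\delta}(F)\to0$ for all $s>\hdd F+1/L$.
\end{proof}

\subsection{Discontinuity in higher dimensions}

We construct a family in which the first coordinate has too many digits at some positions and too few at others. For typical translations an earlier surplus makes up for a later shortage. For rational translations the surplus is lost.

Fix an integer $b\geq2$ and put $\beta=b^{-5}$. A \emph{kind} is one of the eight triples $(y,z,w)\in\{1,2\}\times\{-1,1\}^2$. For $\tau=(\tau_a)_{0\leq a<b^6}\in[0,1]^{b^6}$, let $F_\tau\subset\R^4$ be the attractor of the maps
\[
x\mapsto\big(\beta x_1+\tau_{a_1},\ \beta(x_2+a_2),\ \beta^y(x_3+a_3),\ \beta^2(x_4+a_4)\big),
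\]
taken over all kinds and all non-negative integers
\[
a_1<b^{5+z},\qquad a_2<b^{2-z+w},\qquad a_3<b^{y+z},\qquad a_4<b^{2-2w}.
\]
The set $F_\tau$ depends continuously on $\tau$ in the Hausdorff metric.

Given a sequence of kinds, let $Y,Z,W$ be the partial sums of $y,z,w$, interpolated linearly, and let $T=Y^{-1}$. Note that $T(r)\leq r$. The points of $F_\tau$ with this sequence of kinds form a product $K_1\times K'$, with $K_1\subset\R$ and $K'\subset\R^3$.

There are no overlaps in the last three coordinates. The numbers of construction intervals of length about $\beta^r$ in these coordinates are comparable to $b^{2r-Z(r)+W(r)}$, $b^{r+Z(T(r))}$ and $b^{r-2W(r/2)}$. Put
\[
\Delta(r)=Z(T(r))-Z(r)+W(r)-2W(r/2).
\]
Then $K'$ is covered by $O(b^{4r+\Delta(r)})$ sets of diameter $\beta^r$. Choosing the digits uniformly gives a measure on $K'$ for which every such set has mass $O(b^{-4r-\Delta(r)})$.

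\begin{lem}\label{typical}
There is $c>0$, independent of $b$, such that $\hdd F_\tau\geq(9+c)/5$ for Lebesgue almost all $\tau$.
\end{lem}

\begin{proof}
We first construct Lipschitz functions $Y,Z,W$ on $[0,\infty)$, each satisfying $G(5t)=5G(t)$, such that $Z\geq0$ and $\Delta(r)\geq cr$.

Let $Y'=1$ on $[1,3)$ and $Y'=2$ on $[3,5)$. Then $Y(1)=3/2$ and $Y(3)=7/2$. As $8/49>1/9$, we have $Y'(t)/Y(t)^2>1/t^2$ on a short interval to the right of $3$. On $[1,5]$ let $Z$ be a non-negative, non-zero Lipschitz function supported in that interval. The continuous function $f(r)=(Z(T(r))-Z(r))/r$ satisfies $f(5r)=f(r)$, and
\[
\int_1^5f(r)\,\frac{dr}r=\int_1^5Z(t)\Big(\frac{Y'(t)}{Y(t)^2}-\frac1{t^2}\Big)dt>0 .
\]
Since $\log2/\log5$ is irrational, uniform equidistribution gives $N$ such that $N^{-1}\sum_{k<N}f(r/2^k)$ is bounded below by a positive constant. Put
\[
W(r)=-r\sum_{k=0}^{N-1}\Big(1-\frac{k+1}N\Big)f(r/2^k).
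\]
This function is Lipschitz, and telescoping gives $\Delta(r)/r=N^{-1}\sum_{k<N}f(r/2^k)$. Multiply $Z$ and $W$ by the same small constant, so that both become $1$-Lipschitz. We still have $\Delta(r)\geq cr$ for some $c>0$.

Now choose a sequence of kinds whose partial sums stay within $O(1)$ of these three functions. For this sequence, $Z\geq-O(1)$ and $\Delta(r)\geq cr-O(1)$. The mass distribution principle gives $\hdd K'\geq(4+c)/5$.

For $K_1$ we use the transversality argument of \cite{Fa1}. Let $\nu_\tau$ be the law of $\sum_k\beta^{k-1}\tau_{a_k}$, where the digits $0\leq a_k<b^{5+z_k}$ are independent and uniform. Two independent digit sequences agree in their first $k$ places with probability $b^{-5k-Z(k)}=O(\beta^k)$. Suppose they first differ in place $k+1$. Then the difference of the two sums is linear in $\tau$, and one of its partial derivatives has modulus at least $\beta^k(1-\beta/(1-\beta))\geq\beta^k/2$. For $0<u<1$ it follows that
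\[
\int\!\!\iint|x-x'|^{-u}\,d\nu_\tau(x)\,d\nu_\tau(x')\,d\tau=O\Big(\sum_k\beta^{k(1-u)}\Big)<\infty .
\]
So $\hdd K_1=1$ for almost all $\tau$. Finally, $\hdd(K_1\times K')\geq\hdd K_1+\hdd K'$, see \cite[Chapter 7]{Fa}.
\end{proof}

\begin{lem}\label{rational}
If $\tau$ has rational entries, then $\hdd F_\tau\leq(9+\log_b8)/5$.
\end{lem}

\begin{proof}
Let $q$ be a common denominator, let $\epsilon>0$, and choose $m$ with $q\leq b^{\epsilon m}$. Implied constants may depend on $b$, $q$ and $m$, but not on the sequence of kinds.

Cut a sequence of kinds into blocks of length $m$, and consider a block in which the values of $z$ have sum $\zeta$. The corresponding sum $\sum_{k=1}^m\beta^{k-1}\tau_{a_k}$ takes at most $b^{5m+\zeta}$ values, by counting digits. It also takes at most $qb^{5m}$ values, since it lies in $[0,2]\cap q^{-1}\beta^{m-1}\mathbb Z$. So it takes at most $b^{(5+\epsilon)m-\zeta^-}$ values, where $\zeta^\pm=\max\{\pm\zeta,0\}$.

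Let $Z^\pm(r)$ be the sum of $\zeta^\pm$ over the blocks ending by position $r$. Then $K_1$ is covered by $O(b^{(5+\epsilon)r-Z^-(r)})$ intervals of length $\beta^r$. The functions $Z^\pm$ are non-negative and non-decreasing, $Z=Z^+-Z^-+O(1)$, and $T(r)\leq r$. Hence
\[
-Z^-(r)+Z(T(r))-Z(r)=Z^+(T(r))-Z^+(r)-Z^-(T(r))+O(1)\leq O(1).
\]
So $K_1\times K'$ is covered by $O(b^{(9+\epsilon)r+W(r)-2W(r/2)})$ sets of diameter $\beta^r$.

Since $W(r)/r$ is bounded, there are infinitely many $r=2^j$ with $W(r)-2W(r/2)\leq\epsilon r$. Both this condition and the cover depend only on the first $r$ kinds, for which there are $8^r$ choices. Thus, for any $j_0$, we can cover $F_\tau$ using $O(8^rb^{(9+2\epsilon)r})$ sets of diameter $\beta^r$ for each $r=2^j$ with $j\geq j_0$. This gives $\hdd F_\tau\leq(9+2\epsilon+\log_b8)/5$.
\end{proof}

For large $b$ these lemmas show that $\hdd F_\tau$ is not lower semicontinuous in $\tau$. We now choose parameters that look rational at some scales and typical over very long ranges of others.

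\begin{theo}\label{counter}
There are diagonal self-affine sets $E\subset\R^4$ and $F\subset\R^8$ such that
\[
\hdd E<\lim_{\theta\to0}\uda E\qquad\text{and}\qquad\hdd F<\lim_{\theta\to0}\da F .
\]
\end{theo}

\begin{proof}
Fix $b$ with $\log_b8<c$, and choose
\[
(9+\log_b8)/5<s<s'<(9+c)/5 .
\]
Call a set \emph{large on $[a,N]$} if every cover by sets with diameters in $[e^{-N},e^{-a}]$ has $\sum|U_i|^{s'}\geq1$. By a \emph{box} we mean a closed box of parameters with non-empty interior. Every box $B$ has the following two properties.
\begin{enumerate}
\item[(a)] For each $\eta>0$ there is a box in $B$ on which every $F_\tau$ has a cover with $\sum|U_i|^s<\eta$.
\item[(b)] There is $a$, which may be taken arbitrarily large, such that for every $N>a$ there is a box in $B$ on which every $F_\tau$ is large on $[a,N]$.
\end{enumerate}
For (a), apply Lemma \ref{rational} at a rational interior point of $B$ and take a finite open cover. This cover also works for nearby parameters. For (b), Lemma \ref{typical} gives an interior point $\tau^*$ with $\mathcal H^{s'}(F_{\tau^*})=\infty$. For large $a$, every cover of $F_{\tau^*}$ by sets of diameter at most $3e^{-a}$ then has $\sum|U_i|^{s'}\geq3^{s'}$. If $\tau$ is close enough to $\tau^*$, the $e^{-N}$-neighbourhoods of the sets in any cover of $F_\tau$ cover $F_{\tau^*}$. Taking these neighbourhoods at most triples diameters that are at least $e^{-N}$, which proves (b).

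Let $B_1=B_2=[0,1]^{b^6}$. Whenever $B_i$ has been defined, choose $a_i\geq a_{i-1}+1$ for it by (b), starting from $a_0=1$. Once $a_{i+1}$ is known, apply (b) to $B_i$ with $N=a_{i+1}^2$, and then apply (a) to the resulting box with $\eta=1/i$. Call the outcome $B_{i+2}$. Choose
\[
\tau\in\bigcap_{i\text{ odd}}B_i,\qquad\tau'\in\bigcap_{i\text{ even}}B_i .
\]
By (a), $F_\tau$ and $F_{\tau'}$ have Hausdorff dimension at most $s$. By (b), $F_\tau$ is large on $[a_i,a_{i+1}^2]$ for odd $i$, and $F_{\tau'}$ is large on this interval for even $i$.

Fix $\theta>0$. For large $i$ and $a_i\leq n\leq a_{i+1}$, the interval $[n,n/\theta]$ lies in $[a_i,a_{i+1}^2]$. Hence $\uda F_\tau\geq s'$, and we may take $E=F_\tau$. Furthermore, every bounded set containing isometric copies of both $F_\tau$ and $F_{\tau'}$ has lower $\theta$-intermediate dimension at least $s'$.

It remains to find a self-affine such set with Hausdorff dimension below $s'$. Let $\{S_i\}_{i\in I}$ and $\{S_i'\}_{i\in I}$ generate $F_\tau$ and $F_{\tau'}$. Fix $i_0\in I$ and a large integer $M$, and let $F\subset\R^4\times\R^4$ be the attractor of the two families
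\[
S_i\times(S'_{i_0})^M\quad(i\in I),\qquad(S_{i_0})^M\times S'_i\quad(i\in I).
\]
Each family alone generates one of the required copies, and $F\subseteq F_\tau\times F_{\tau'}$. Put $\eta=2\log(2|I|)/(M\log(1/\beta))$.

Consider first the words in which, for infinitely many $k$, each family supplies half of the first $k$ letters. The corresponding cylinders have diameter $O(\beta^{Mk/2})$, and there are at most $(2|I|)^k$ of them. So these words code a set of Hausdorff dimension at most $\eta$.

In every other word one family, say the first, supplies more than half of the first $k$ letters for all $k\geq k_0$. For fixed $k_0$, the same count shows that the points so coded project to a set of upper box dimension at most $\eta$ in the second factor. They project into $F_\tau$ in the first factor. The product inequality $\hdd(A\times A')\leq\hdd A+\overline{\dim}_{\rm B}A'$, see \cite[Chapter 7]{Fa}, bounds their Hausdorff dimension by $s+\eta$. By countable stability $\hdd F\leq s+\eta$, which is less than $s'$ for large $M$.
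\end{proof}

The strong separation condition does not restore continuity. As in \cite{Ban}, add a coordinate in which the maps have distinct translations and a very small common ratio. The new attractor is strongly separated and projects onto the old one, so its intermediate dimensions are no smaller. It lies in the product of the old one with a set of arbitrarily small box dimension, so the gaps in Theorem \ref{counter} persist in $\R^5$ and $\R^9$.

Some questions remain. We do not know whether the upper intermediate dimensions of every diagonal self-affine set in $\R^3$ are continuous at $0$, nor the least dimension in which the lower ones can jump. Theorem \ref{plane} does not show that $\da F=\uda F$ for overlapping planar systems; in $\R^3$ this fails at $\theta=1$ by \cite{Ban}. Finally, Banaji and Kolossv\'ary \cite{BK} ask whether the intermediate dimensions of a Lalley--Gatzouras carpet can be differentiable on $(0,1)$. Proposition \ref{carpets} reduces this to a question about explicit finite-dimensional maxima, but we have not answered it.

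\end{document}
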